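\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{Main}{Main Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\title{Short non-extendable MRD codes of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MRD code is non-extendable if it is not a puncturing of a longer MRD code. By a counting argument, a non-extendable $[n,k]_{q^m/q}$ code has length at least $\lceil m/k\rceil+k-1$. We prove that for every $k\ge2$, every large multiple $m$ of $k$ and every large $q$, there are non-extendable MRD codes of length $m/k+k$, one more than this bound. In fact, almost every MRD code of this length is non-extendable. For $k=2$ and large odd $m$ we attain the bound itself. As a consequence, the Blokhuis--Lavrauw lower bound on the dimension of a maximally scattered subspace of $\F_{q^m}^r$ is sharp for large $m$ and $q$, except possibly when $r=2$ and $m$ is even, where it is off by at most one.
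\end{abstract}

\section{Introduction}

Maximum Rank Distance (MRD) codes are the optimal codes of the rank metric. Delsarte \cite{Del} and Gabidulin \cite{Gab} constructed $\F_{q^m}$-linear MRD codes of every length $n\le m$ and every dimension $k\le n$. All of these are puncturings of codes of length $m$. An MRD code that is not a puncturing of any longer MRD code is called \emph{non-extendable}. Such codes correspond to the \emph{maximally $(k-1)$-scattered} subspaces of $\F_{q^m}^k$, and they are the rank-metric analogue of complete arcs.

As for complete arcs, a basic question is how small these objects can be. Blokhuis and Lavrauw \cite{BL} showed in 2000 that a maximally scattered subspace of $\F_{q^m}^r$ has dimension at least $\lceil (r-1)m/2\rceil+1$. Bartoli, Giannoni, Marino and Neri \cite{BGMN} extended this counting bound, and their version gives $n\ge\lceil m/k\rceil+k-1$ for a non-extendable $[n,k]_{q^m/q}$ MRD code. In the Hamming metric, the corresponding bound for planar arcs is known to be correct up to a logarithmic factor \cite{KV,SV}.

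In the rank metric, few examples have been described. A sporadic one in $\F_{2^6}^2$ appears in \cite{Lav}. The paper \cite{BGMN} gives an infinite family with $(n,k,m)=(4,2,5)$ in characteristic three, and one example with $k=3$, found by computer. It raises the question of whether non-extendable codes of dimension $k\geq3$ exist more generally. Its proof compares a given code with a list of candidates for the MRD codes of length $5$. That classification has since been completed \cite{LP}, but the approach needs a new classification for each $k$ and $m$.

In this paper we obtain non-extendable codes of every dimension, with length within one of the lower bound, without classifying any codes.

\begin{Main}
For every $k\ge2$ there is an integer $m_0(k)$ with the following property. Let $m\ge m_0(k)$, suppose that $k$ divides $m$ or that $k=2$, and put $n=\lfloor m/k\rfloor+k$.
\begin{enumerate}[(i)]
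\item For every sufficiently large prime power $q$ there is a non-extendable $[n,k,n-k+1]_{q^m/q}$ MRD code.
\item If $k$ divides $m$, then, as $q\to\infty$, a proportion at least $1/3-o(1)$ of all $[n,k]_{q^m/q}$ codes are MRD, and all but a proportion $O_m(1/q)$ of these MRD codes are non-extendable.
\end{enumerate}
\end{Main}

Thus, when $k\mid m$, the shortest non-extendable code has length $m/k+k-1$ or $m/k+k$, and at the latter length non-extendability is typical. When $k=2$ and $m$ is odd, the shortest length is exactly $(m+3)/2$. In Section \ref{Sec:BL} we deduce the sharpness of the Blokhuis--Lavrauw bound (Theorem \ref{Th:BL}). The case $k\ge3$, $k\nmid m$ remains open.

The proof goes as follows. A code is MRD when a certain linear section $Z$ of a Grassmannian has no rational point. For the codes we use, $Z$ is a finite set of size exponential in $n$, with alternating or symmetric monodromy (Section \ref{Sec:Variety}). Adding a column to the generator matrix gives a variety $X\supset Z$ of positive dimension, whose components partition most of $Z$. A column has too few coordinates to produce many different partitions. So the monodromy leaves only two options: one component contains nearly all of these points, or nearly all of them lie on different components. A dimension count excludes the second option. The large component is then defined over $\F_q$ and has a rational point, so the longer code is not MRD (Section \ref{Sec:Main}).

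Several ingredients have precedents. The density of MRD codes and scattered subspaces is studied in \cite{NHRR,GRSZ}, and by means of linear sections and the Lang--Weil bound in \cite{ADKL}. The new content of part (ii) is the assertion on non-extendability. Large monodromy for Schubert problems is known from \cite{Vak,SW}; we prove the version we need, in all characteristics. Monodromy has also been used to prove the completeness of arcs on plane curves, see \cite{BM}.

\section{Preliminaries}

\subsection{Scattered subspaces and MRD codes}

Let $1\le h<r$. An $\F_q$-subspace $U$ of $\F_{q^m}^r$ is \textbf{$h$-scattered} if it meets each $h$-dimensional $\F_{q^m}$-subspace in $\F_q$-dimension at most $h$, and \textbf{scattered} if this holds for $h=1$. It is \textbf{maximally $h$-scattered} if no $h$-scattered subspace properly contains it.

An $[n,k]_{q^m/q}$ code is a $k$-dimensional $\F_{q^m}$-subspace of $\F_{q^m}^n$ with the rank distance. For $k\le n\le m$ it is \textbf{MRD} if its minimum distance is $n-k+1$. We use the following standard criterion.

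\begin{thm}[see \cite{Gab,NHRR}]\label{Th:Crit}
Let $k\le n\le m$. The rows of $G\in\F_{q^m}^{k\times n}$ generate an $[n,k]_{q^m/q}$ MRD code if and only if $\det(GM)\ne0$ for every $M\in\F_q^{n\times k}$ of rank $k$.
\end{thm}

Equivalently, the columns of $G$ are an $\F_q$-basis of a $(k-1)$-scattered subspace $U$. For $n<m$, the code is \textbf{non-extendable} if there is no $u\in\F_{q^m}^k$ such that $(G\mid u)$ generates an MRD code. This happens exactly when $U$ is maximally $(k-1)$-scattered; see \cite[Section 2]{BGMN}.

\begin{thm}[\cite{BL,BGMN}]\label{Th:Lower}
A maximally scattered subspace of $\F_{q^m}^r$ has dimension at least $\lceil(r-1)m/2\rceil+1$. For $q\ge5$, a non-extendable $[n,k]_{q^m/q}$ MRD code has $n\ge\lceil m/k\rceil+k-1$.
\end{thm}

For the second bound, note that if $U$ is maximal, then every vector lies in $U+\langle H\rangle_{\F_{q^m}}$ for some $(k-1)$-dimensional $H\le U$. These sets contain at most $4q^{(k-1)m+k(n-k+1)}$ vectors in total, so $k(n-k+1)\ge m$.

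\subsection{Grassmannians and algebraic varieties}

We regard $\Gr(k,n)$ in its Pl\"ucker embedding. It has dimension $k(n-k)$, and its degree $D_n$ is the number of standard Young tableaux of shape $k\times(n-k)$. The hook formula gives $D_{n+1}/D_n=\prod_{j=1}^k\frac{k(n-k)+j}{n-k+j}$. For $k\geq 2$ and $n\ge k+2$ we therefore have
\begin{equation}\label{Eq:deg}
2D_{n-1}\le D_n,\qquad D_{n+1}\le k^kD_n .
\end{equation}
In particular, $D_n$ grows exponentially with $n$.

Let $\psi:E\to K^k$ be a linear map that has rank $k-1$ on a $k$-dimensional subspace $P$. Let $\kappa$ span the kernel of $\psi|_P$, and let $\nu\ne0$ be a linear form vanishing on $\psi(P)$. Up to a nonzero scalar, the differential of $\det(\psi|_P)$ with respect to $\psi$ is
\begin{equation}\label{Eq:diff}
\dot\psi\longmapsto\nu(\dot\psi(\kappa)).
\end{equation}
We identify it with the tensor $\kappa\otimes\nu$.

We use the following known results.
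\begin{enumerate}[(T1)]
\item The degrees of the irreducible components of a linear section of $\Gr(k,n)$ add up to at most $D_n$. A transversal section by $k(n-k)$ hyperplanes has exactly $D_n$ points \cite[Chapters 8 and 12]{Ful}.
\item Let $A$ be an irreducible projective variety of degree at most $\delta$. Its linear span has vector dimension at most $\delta+\dim A$, and $A$ is the common zero set of the forms of degree $\delta$ vanishing on it. By B\'ezout's theorem, any other form of degree $\delta$ has order at most $\delta^2$ at each smooth point of $A$.
\item An absolutely irreducible variety of dimension $d$ over $\F_q$ has $q^d+O(q^{d-1/2})$ rational points \cite{LW}. Any variety of dimension at most $d$ over $\overline{\F}_q$ has $O(q^d)$ points with coordinates in $\F_q$. The constants depend only on the number of variables and on the number and degrees of the defining polynomials.
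\item Given $M$ polynomials of degree at most $\delta$ in $N$ variables over a field, there are at most $(M\delta+1)^N$ possibilities for the set of those that vanish at a point \cite{RBG}.
\item A $6$-transitive permutation group on a finite set contains the alternating group. This is a consequence of the classification of finite simple groups \cite{Cam}.
\end{enumerate}

\section{The variety of a code}\label{Sec:Variety}

In this section and the next, $k\ge2$ is fixed and we are in one of two cases:
\[
\text{(A)}\quad m=k(n-k),\qquad\qquad \text{(B)}\quad k=2,\ \ m=2n-3 .
\]
In both cases $n=\lfloor m/k\rfloor+k$ and $m=kn+O(1)$. We always assume that $n$ is large in terms of $k$. Implied constants depend only on $k$, unless stated otherwise. Put $g=k(n-k)$, $D=D_n$ and $D'=D_{n+1}$.

\subsection{Codes as linear sections}

Let $K$ be an algebraically closed field containing $\overline{\F}_q$. Put
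\[
E=K^n,\qquad E'=E\oplus Ke,\qquad V=(K^k)^m .
\]
A map $\phi\in\Hom(E,V)$ is a tuple of maps $\phi_i:E\to K^k$, indexed by $i\in\mathbb Z/m\mathbb Z$. For $v=(v_i)\in V$, let $\phi_i^v:E'\to K^k$ be the extension of $\phi_i$ with $e\mapsto v_i$. Define
\begin{align*}
Z=Z(\phi)&=\{W\in\Gr(k,E):\det(\phi_i|_W)=0\text{ for all }i\},\\
X=X(\phi,v)&=\{P\in\Gr(k,E'):\det(\phi^v_i|_P)=0\text{ for all }i\}.
\end{align*}
Each equation is linear in the Pl\"ucker coordinates. We give $Z$ and $X$ the scheme structure defined by these equations, so $Z=X\cap\Gr(k,E)$.

Given $G\in\F_{q^m}^{k\times n}$ and $u\in\F_{q^m}^k$, let $\phi_i$ and $v_i$ be obtained by raising all entries to the power $q^i$. We call such $\phi$ and $v$ \textbf{rational}. In this case the Frobenius map permutes the equations cyclically, so $Z$ and $X$ are defined over $\F_q$. By Theorem \ref{Th:Crit},
\begin{equation}\label{Eq:MRD}
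G\text{ is MRD}\iff Z(\F_q)=\emptyset,\qquad (G\mid u)\text{ is MRD}\iff X(\F_q)=\emptyset .
\end{equation}

\subsection{Two families}

For a subspace $T\le E$, let $\cP(T)\subset\Hom(T,V)$ be the set of injective maps in case (A). In case (B), let it be the set of injective maps whose image is totally isotropic for the symplectic form
\[
\beta(y,z)=\sum_i\det(y_i,z_i).
\]
Put $\cP=\cP(E)$. In case (B) the $m$ equations of $Z$ add up to zero, so in both cases $Z$ is defined by the first $g$ of them.

The rational members of $\cP$ in case (B) correspond to subspaces $U\le\F_{q^m}^2$ on which $\Tr_{q^m/q}\circ\det$ vanishes. The examples of \cite{BGMN} have this property after one coordinate is rescaled.

A member of $\cP$ can be built by choosing the images of basis vectors one at a time. Each image is chosen outside the span of the previous ones, and in case (B) orthogonal to them. Hence $\cP(T)$ is irreducible, of codimension at most $(\dim T)^2$ in $\Hom(T,V)$. Moreover, the restriction map $\cP\to\cP(T)$ is a composition of surjective projections of open subsets of vector bundles. So taking preimages preserves codimension and irreducibility.

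From now on, $K$ is an algebraic closure of the function field of $\cP$ over $\overline{\F}_q$, and the \textbf{generic} $\phi$ is the generic point of $\cP$. The preceding remarks give the following principle.

\begin{lemma}\label{Lem:Count}
Let $(T_y,\mathcal S_y)_{y\in Y}$ be a constructible family defined over $\overline{\F}_q$, where $T_y\le E$ has dimension at most $\tau$ and $\mathcal S_y\subset\Hom(T_y,V)$ has codimension at least $c$. If the generic $\phi$ satisfies $\phi|_{T_y}\in\mathcal S_y$ for some $y$, then $c\le\dim Y+\tau^2$.
\end{lemma}

\begin{proof}
For each $y$, the maps $\phi\in\cP$ with $\phi|_{T_y}\in\mathcal S_y$ have codimension at least $c-\tau^2$. By assumption, the union of these sets is dense in $\cP$.
\end{proof}

\begin{lemma}\label{Lem:Gen}
Let $\phi$ be generic.
\begin{enumerate}[(a)]
\item A nonzero vector of $E$ is killed by at most $m/2$ of the maps $\phi_i$.
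\item On a $(k+1)$-dimensional subspace of $E$, at most $(k+1)n/2+O(1)$ of the maps $\phi_i$ have rank less than $k$.
\item Let $t$ be fixed, and let $n$ be large in terms of $k$ and $t$. Then the sum of any $t$ distinct points of $Z$ is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lem:Count}. In (a), each index imposes $k$ conditions and $\dim Y=n-1$, so there are at most $n/k\le m/2$ such indices. In (b), each index imposes two conditions and $\dim Y\le(k+1)n$.

For (c), suppose that $W_1,\dots,W_j\in Z$ are in direct sum, with $j<t$, and that a further point $W\in Z$ meets their sum nontrivially. Such configurations form a family of dimension at most $(j+1)g-n+O(1)$.

For every nonempty $J\subset\{1,\dots,j\}$, the image of $\sum_{a\in J}W_a$ in $E/W$ has dimension at least $|J|$. For $|J|=1$ this holds because $W_a\neq W$, and otherwise because $k|J|-k\ge|J|$. By Rado's theorem \cite{Rad}, there are $x_a\in W_a$ that are independent modulo $W$. Hence some linear map to $K^k$ is singular on every $W_a$ and invertible on $W$.

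The maps that are singular on every $W_a$ form an irreducible variety of codimension $j$. So those that are also singular on $W$ have codimension $j+1$. Lemma \ref{Lem:Count} now gives $(j+1)m\le(j+1)g-n+O(1)$, which is false for large $n$.
\end{proof}

\subsection{Monodromy}

Let $\cI_t$ be the variety of tuples $(\phi,W_1,\dots,W_t)$ such that $\phi\in\cP$ and $W_1,\dots,W_t$ are points of $Z(\phi)$ in direct sum.

\begin{lemma}\label{Lem:Irr}
For $t\le6$, the variety $\cI_t$ is irreducible if it is nonempty.
\end{lemma}

\begin{proof}
The connected group $\GL(E)$ is transitive on $t$-tuples in direct sum. We may therefore fix $T=W_1\oplus\dots\oplus W_t$ and consider the possible restrictions $\phi|_T$. Let $\cK\subset\Hom(T,K^k)$ be the set of maps that are singular on each $W_s$. It is a product of determinantal hypersurfaces, hence irreducible. In case (A), and in case (B) with $t=1$, the restrictions form an open subset of $\cK^m$, and we are done.

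In case (B) with $t\ge2$, write $\phi_i|_T=(a_i,b_i)$ with $a_i,b_i\in T^*$. The restrictions form an open subset of
\[
\mathcal Y=\Big\{(a_i,b_i)_i\in\cK^m:\ \sum_ia_i\wedge b_i=0\Big\}.
\]
The sum takes values in the space $\Lambda$ of alternating forms on $T$ that vanish on each $W_s$. Put $\ell=\dim\Lambda$. Since $\dim\cK=3t$, every component of $\mathcal Y$ has dimension at least $3tm-\ell$.

The forms $a\wedge b$ with $(a,b)\in\cK$ span $\Lambda$, so $\ell$ general ones form a basis. Split the indices into blocks of size $\ell$. We see that the tuples for which the forms $a_i\wedge b_i$ do not span $\Lambda$ have codimension at least $\lfloor m/\ell\rfloor>\ell$ in $\cK^m$. Thus these forms span $\Lambda$ at a general point of each component of $\mathcal Y$.

Now fix $a=(a_i)$, and let $z$ be the number of pairs $(i,s)$ with $a_i|_{W_s}=0$. The tuples $b$ with $(a_i,b_i)\in\cK$ for all $i$ form a vector space of dimension $tm+z$. If the forms $a_i\wedge b_i$ span $\Lambda$ for one such $b$, then the linear map $b\mapsto\sum a_i\wedge b_i$ is onto $\Lambda$. The part of $\mathcal Y$ where this map is onto and $z$ has a given value has dimension at most
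\[
(2tm-2z)+(tm+z-\ell)=3tm-\ell-z .
\]
Hence the part with $z=0$ is dense in $\mathcal Y$. It is a vector bundle over an open subset of $(T^*)^m$, so $\mathcal Y$ is irreducible.
\end{proof}

\begin{definition}
A point $P\in X$ is \textbf{regular} if every $\phi_i^v|_P$ has rank $k-1$ and any $k$ of the $m$ kernels span $P$.
\end{definition}

Regularity is an open condition on $X$. For points of $Z$ it does not depend on $v$.

\begin{proposition}\label{Prop:Mon}
Let $\phi$ be generic. Then $Z$ consists of $D$ reduced points, all of them regular. The automorphisms of $K$ over $\overline{\F}_q(\phi)$ induce every even permutation of $Z$. Moreover, $\dim\cI_t=\dim\cP$ for $t\le6$.
\end{proposition}

\begin{proof}
For fixed $W$, the condition $W\in Z(\phi)$ has codimension $g$ in $\cP$. So $\dim\cI_1=\dim\cP$. The maps $\phi_i|_W$ range over an open subset of a product of determinantal hypersurfaces, so $W$ is regular at a general point of $\cI_1$.

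We next find a point of $\cI_1$ where the $g$ equations are transversal. Choose coordinates $w_1,\dots,w_k,f_1,\dots,f_{n-k}$ on $E$ such that $W$ is defined by the vanishing of the $f_l$. For each $a\le k$ and $l\le n-k$, take the map whose components are the $w_b$ with $b\ne a$, followed by $f_l$. In case (B), add the map $(-w_1-w_2,\sum_lf_l)$. The resulting $\phi$ lies in $\cP$. Its first $g$ equations are, up to sign, the coordinates of the standard chart of $\Gr(k,E)$ at $W$.

Since $\cI_1$ is irreducible, the points where regularity or transversality fails form a subvariety of dimension less than $\dim\cP$. None of them lies over the generic $\phi$. The first assertion now follows from (T1).

By Lemma \ref{Lem:Gen}(c), the fibre of $\cI_t$ over the generic $\phi$ consists of all ordered $t$-tuples of distinct points of $Z$. Since $\cI_t$ is irreducible, it has the same dimension as $\cP$, and all these tuples are conjugate over $\overline{\F}_q(\phi)$. Taking $t=6$, we conclude by (T5).
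\end{proof}

\section{Non-extendable MRD codes of every dimension}\label{Sec:Main}

We now study $X=X(\phi,v)$ for \emph{every} $v\in V$, including those that depend on $\phi$.

\subsection{The components through $Z$}

In case (A), put $Z_v=Z$. In case (B), consider the linear form $\eta=\beta(\phi(\cdot),v)$ on $E$. Put $Z_v=Z$ if $\eta=0$, and $Z_v=\{W\in Z:\eta|_W\ne0\}$ otherwise.

\begin{lemma}\label{Lem:Smooth}
Suppose that $\phi\in\cP$ and that $Z$ consists of $D$ reduced points. Then $|Z_v|\ge D/2$, and at each point of $Z_v$ the scheme $X$ is smooth, of dimension between $1$ and $k$.
\end{lemma}

\begin{proof}
Let $S\subset\Gr(k,E')$ be defined by the first $g$ equations of $X$. At $W\in Z$, their differentials are independent already on the tangent space of $\Gr(k,E)$. So $S$ is smooth of dimension $k$ at $W$, and its tangent space projects isomorphically onto $\Hom(W,Ke)$. In case (A) we have $X=S$.

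In case (B), let $e^*$ be the coordinate of $e$, and extend $\eta$ by $\eta(e)=0$. The sum of all $m$ equations is $\eta\wedge e^*$, so $X$ is defined in $S$ by this form. If $\eta=0$, then $X=S$. Otherwise, the differential of the form at $W$ sends a tangent vector $\delta$ to $\eta|_W\wedge(e^*\circ\delta)$. It is nonzero on the tangent space of $S$ whenever $\eta|_W\ne0$. The points of $Z$ contained in $\ker\eta$ form a finite linear section of $\Gr(2,n-1)$. By (T1) and \eqref{Eq:deg}, there are at most $D/2$ of them.
\end{proof}

Each $W\in Z_v$ therefore lies on a unique irreducible component $A_W$ of $X$. By (T1), it has degree at most $D'$.

\begin{proposition}\label{Prop:Dich}
Let $\phi$ be generic and $v\in V$. After removing $O(n^{k+2})$ points from $Z_v$, the components $A_W$ through the remaining points are either all equal or pairwise distinct.
\end{proposition}

\begin{proof}
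We first express the condition $A_W=A_{W'}$ by linear algebra. Let $H$ be the space of forms of degree $D'$ in the Pl\"ucker coordinates of $\Gr(k,E')$. For $W\in Z$, let $R_W$ be the local ring of $\Gr(k,E')$ at $W$, modulo the $(D'^2+1)$-th power of its maximal ideal. After dehomogenizing at $W$, we obtain a linear map $H\to R_W$. Let $J_W(v)\le H$ be the preimage of the ideal generated by the $m$ equations of $X$.

If $W\in Z_v$, then by (T2) the space $J_W(v)$ consists exactly of the forms vanishing on $A_W$, and it determines $A_W$. Let $\pi_v$ be the partition of $Z$ given by
\[
W\sim W'\iff J_W(v)=J_{W'}(v).
\]
On $Z_v$, this relation means that $A_W=A_{W'}$.

Next we bound the number of partitions $\pi_v$ as $v$ ranges over $V$. The ideal in question is the image of a linear map $R_W^m\to R_W$ whose entries have degree at most one in $v$. We have
\[
\dim J_W(v)=\dim H-\operatorname{rank}(H\oplus R_W^m\to R_W)+\operatorname{rank}(R_W^m\to R_W).
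\]
The same formula with $R_W\oplus R_{W'}$ in place of $R_W$ gives $\dim(J_W(v)\cap J_{W'}(v))$. Thus $\pi_v$ is determined by the ranks of $O(D^2)$ matrices with entries of degree at most one in $v$. Since $\log D'=O(n)$, these matrices have size at most $s=\exp(O(n^{k+1}))$.

Choose one $v$ for each partition that occurs. For each matrix and each $j\le s$, choose a linear combination of the $j\times j$ minors that vanishes at a chosen $v$ only if all these minors do. The zero pattern of the resulting polynomials distinguishes the chosen $v$. There are $O(D^2s)$ polynomials, of degree at most $s$, in $km$ variables. By (T4), at most $\exp(O(n^{k+2}))$ partitions occur.

An automorphism $\sigma$ of $K$ over $\overline{\F}_q(\phi)$ carries $\pi_v$ to $\pi_{\sigma(v)}$. By Proposition \ref{Prop:Mon}, the set of partitions that occur is invariant under all even permutations of $Z$.

Fix $v$, and take a maximal family of disjoint triples $\{a_j,b_j,c_j\}\subset Z$, $1\le j\le t$, with $a_j\sim b_j\not\sim c_j$. For $J\subset\{1,\dots,t\}$, apply to $\pi_v$ the product of the $3$-cycles $(a_j\,b_j\,c_j)$ with $j\in J$. In the new partition, $a_j$ and $b_j$ are equivalent exactly when $j\notin J$. This gives $2^t$ different partitions, so $t=O(n^{k+2})$. By maximality, the points outside the triples are either all equivalent or pairwise inequivalent.
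\end{proof}

\subsection{Components of small degree}

To exclude the second alternative, we show that each component of small degree imposes many conditions on $\phi$.

For a regular point $P\in X$, let $\kappa_i(P)$ span the kernel of $\phi_i^v|_P$, and let $\nu_i(P)\neq0$ be a linear form vanishing on $\phi^v_i(P)$. For a finite set $\cF$ of regular points, put
\[
T(\cF)=\sum_{P\in\cF}P,\qquad
\rho_i(\cF)=\dim\langle\kappa_i(P)\otimes\nu_i(P):P\in\cF\rangle,
\]
and
\[
\gamma(\cF)=\sum_i\rho_i(\cF)-n\dim T(\cF).
\]

\begin{lemma}\label{Lem:Gamma}
Let $\phi$ be generic and $v\in V$. If $|\cF|\le s$, then $\gamma(\cF)\le km+O_{k,s}(1)$.
\end{lemma}

\begin{proof}
Put $T=T(\cF)$, and write $T+Ke=T_0\oplus Ke$ with $T_0\le E$. The configurations of $|\cF|$ points with the given value of $\dim T$ form a family of dimension at most $n\dim T+O_{k,s}(1)$.

Fix such a configuration. Consider the maps $T_0\oplus Ke\to K^k$ that have rank $k-1$ on each of its members, and whose associated tensors span a space of dimension $\rho_i$. By \eqref{Eq:diff}, they form a set of codimension at least $\rho_i$. Take the product over $i$ and forget the image of $e$. We obtain a subset of $\Hom(T_0,V)$ of codimension at least $\sum_i\rho_i-km$, and Lemma \ref{Lem:Count} gives the result.
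\end{proof}

\begin{proposition}\label{Prop:Small}
Let $\phi$ be generic and $v\in V$. Suppose that the components $A_W$ are pairwise distinct for some set of at least $D/3$ points $W\in Z_v$. Then some nonzero $x\in E'$ is killed by more than $3m/4$ of the maps $\phi_i^v$.
\end{proposition}

\begin{proof}
Suppose that there is no such $x$. By (T1) and \eqref{Eq:deg}, at least $D/6$ of these components have degree at most $6k^k$. Call them \emph{small}. Subspaces in direct sum have independent Pl\"ucker vectors. So by (T2), at most $C=6k^k+k$ points of a small component can be in direct sum.

We claim that, if $|\cF|=O(1)$, then one can add at most $C+1$ regular points to $\cF$ so that $\gamma$ increases by at least $n/2-O(1)$. Starting from the empty set and applying the claim $2k^2+1$ times, we obtain
\[
\gamma(\cF)\ge k^2n+n/2-O(1).
\]
Since $km\le k^2n$, this contradicts Lemma \ref{Lem:Gamma}. It remains to prove the claim.

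Put $T=T(\cF)$. By Lemma \ref{Lem:Gen}(c), any $\dim T+1$ points of $Z$ are in direct sum, so they cannot all meet $T$ nontrivially. Hence there is a small component $A=A_W$ with $W\cap T=0$. Let $A^\circ$ be the set of regular points $P\in A$ with $P\cap T=0$. It is open and contains $W$, so it is irreducible of positive dimension.

Choose a maximal sequence $P_1,\dots,P_r\in A^\circ$ such that the sum
\[
T_1=T\oplus P_1\oplus\dots\oplus P_r
\]
is direct. Then $1\le r\le C$. Adding these points to $\cF$ increases each $\rho_i$ by $r$, so it changes $\gamma$ by $r(m-kn)=O(1)$. By maximality, every $P\in A^\circ$ meets $T_1$ nontrivially. The tensors of index $i$ obtained so far lie in
\[L_i=\big(T\otimes(K^k)^*\big)\oplus\bigoplus_{a=1}^r\langle\kappa_i(P_a)\otimes\nu_i(P_a)\rangle .
\]
We add one more point $P\in A^\circ$, chosen as follows. Let $N=\sum_{P\in A^\circ}P$, and note that $\dim N\ge k+1$.

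\medskip\noindent{\bf Case 1. $N\not\le T_1$.}
Take $P\not\le T_1$. The dimension of the span increases by at most $k-1$. By regularity, at most $k-1$ of the vectors $\kappa_i(P)$ lie in $T_1$. So $\gamma$ increases by at least
\[
m-(k-1)-(k-1)n=n-O(1).
\]

\medskip
In the remaining cases $N\le T_1$, and the span does not change. It suffices to find $P$ such that $\kappa_i(P)\otimes\nu_i(P)\notin L_i$ for at least $n/2-O(1)$ indices $i$.

\medskip\noindent{\bf Case 2. $N\le T_1$ and $\dim N\ge k+2$.}
Fix a $(k+1)$-dimensional subspace of $N\cap E$. If $\nu_i$ is constant on $A^\circ$ up to scalars, then $\nu_i$ vanishes on $\phi^v_i(N)$, so $\phi_i$ has rank less than $k$ on this subspace. By Lemma \ref{Lem:Gen}(b), $\nu_i$ is nonconstant for at least
\[
m-(k+1)n/2-O(1)\ge n/2-O(1)
\]
indices. Since $A^\circ$ is irreducible, we can choose $P$ such that, for each of these indices, $\nu_i(P)$ is proportional to none of the $\nu_i(P_a)$. The vector $\kappa_i(P)$ is not in $T$, so it has a nonzero component in some $P_a$. Therefore $\kappa_i(P)\otimes\nu_i(P)\notin L_i$.

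\medskip\noindent{\bf Case 3. $N\le T_1$ and $\dim N=k+1$.}
Any two $k$-dimensional subspaces of $N$ meet nontrivially. So $r=1$, and $N=P_1\oplus Kx$ for some nonzero $x\in T$. Take any $P\ne P_1$ in $A^\circ$, and write $\kappa_i(P)=y_i+c_ix$ with $y_i\in P_1$. By regularity, $c_i=0$ for at most $k-1$ indices.

If $\kappa_i(P)\otimes\nu_i(P)\in L_i$, then $y_i$ is a multiple of $\kappa_i(P_1)$, and hence $c_i\phi_i^v(x)=0$. By our assumption, $\phi_i^v(x)\ne0$ for at least $m/4$ indices. So the new tensor lies outside $L_i$ for at least $m/4-k\ge n/2-O(1)$ indices.
\end{proof}

\subsection{Rational points}

\begin{definition}
We call $\phi\in\cP$ \textbf{good} if $Z$ consists of $D$ reduced points, any three of which are in direct sum, the conclusion of Lemma \ref{Lem:Gen}(a) holds, and for every $v\in V$ one of the following is true:
\begin{enumerate}[(G1)]
\item some component of $X$ contains more than half of the points of $Z_v$;
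\item some nonzero $x\in E'$ is killed by more than $3m/4$ of the maps $\phi_i^v$.
\end{enumerate}
\end{definition}

The generic $\phi$ is good. Indeed, $|Z_v|\ge D/2$ and $D$ is exponential in $n$, so the points kept in Proposition \ref{Prop:Dich} number more than $|Z_v|/2$ and at least $D/3$. The first alternative of that proposition then gives (G1), and the second gives (G2) by Proposition \ref{Prop:Small}.

\begin{proposition}\label{Prop:Rat}
Let $q$ be large in terms of $m$. If $\phi$ is good, and $\phi$ and $v$ are rational, then $X(\F_q)\ne\emptyset$.
\end{proposition}

\begin{proof}
The Frobenius map preserves $X$ and $Z_v$. Suppose that (G1) holds. Each point of $Z_v$ lies on only one component, so the component in (G1) is unique. It is therefore fixed by the Frobenius map, that is, defined over $\F_q$. It is absolutely irreducible of degree at most $D'$, so it has a rational point by (T3).

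Suppose that (G2) holds. The maps $\phi^v_i$ have coefficients in $\overline{\F}_q$, so we may take $x$ over $\overline{\F}_q$. Its image $x'$ under the Frobenius map is also killed by more than $3m/4$ of the $\phi_i^v$. If $x$ and $x'$ were independent, their span would contain a nonzero vector of $E$ killed by more than $m/2$ of the $\phi_i$, which is excluded. So we may scale $x$ to have coordinates in $\F_q$. Then $x$ is killed by all the $\phi_i^v$, and every rational $k$-dimensional subspace containing $x$ is a point of $X(\F_q)$.
\end{proof}

We are ready to prove the theorem stated in the introduction.

\begin{proof}[Proof of the Main Theorem]
We are in case (A) if $k\mid m$, and in case (B) if $k=2$ and $m$ is odd. In this proof, implied constants may depend on $m$.

Choosing an $\F_q$-basis of $\F_{q^m}$ gives linear coordinates on $\Hom(E,V)$ in which the rational maps $\phi$ are the points with coordinates in $\F_q$. In these coordinates $\cP$ and the $\cI_t$ are defined over $\F_q$, by boundedly many polynomials of bounded degree. Put $d=\dim\cP$.

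Being good is expressed by a first-order formula in the language of rings that depends only on $k$ and $m$. For (G1), this follows from the description of $A_W=A_{W'}$ by ranks in the proof of Proposition \ref{Prop:Dich}. By quantifier elimination for algebraically closed fields, the good $\phi$ form a constructible set, described by boundedly many polynomials of bounded degree in every characteristic. This set contains the generic point. So by (T3), all but $O(q^{d-1})$ of the $(1+o(1))q^d$ rational points of $\cP$ are good.

For a good rational $\phi$, let $N(\phi)=|Z(\F_q)|$. For $t\le3$, the variety $\cI_t$ is absolutely irreducible of dimension $d$ and dominates $\cP$, by Lemma \ref{Lem:Irr} and Proposition \ref{Prop:Mon}. Its points over maps $\phi$ that are not good lie in a proper subvariety of bounded degree. Summing over the good rational $\phi$, we get from (T3)
\[
\sum_\phi t!\binom{N(\phi)}{t}=(1+o(1))q^d\qquad(t=0,1,2,3).
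\]
The quantity $1-N+\binom N2-\binom N3$ equals $1$ for $N=0$ and is at most $0$ for $N\ge1$. Hence at least $(1/3-o(1))q^d$ good rational $\phi$ have $N(\phi)=0$.

By \eqref{Eq:MRD} and Proposition \ref{Prop:Rat}, each of them gives a non-extendable MRD code. This proves (i). In case (A), the rational points of $\cP$ are all the matrices in $\F_{q^m}^{k\times n}$ with $\F_q$-independent columns. They include every generator matrix of every MRD code, and they are all but a proportion $O(1/q)$ of all matrices. Since all $[n,k]_{q^m/q}$ codes have the same number of generator matrices, (ii) follows.
\end{proof}

\section{Sharpness of the Blokhuis--Lavrauw bound}\label{Sec:BL}

Let $\mu(r,m,q)$ be the least dimension of a maximally scattered subspace of $\F_{q^m}^r$.

\begin{thm}\label{Th:BL}
Let $m\ge m_0(2)$, and let $q$ be large in terms of $m$. Then, for every $r\ge2$,
\[
\mu(r,m,q)=\left\lceil\frac{(r-1)m}{2}\right\rceil+1,
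\]
except possibly when $r=2$ and $m$ is even. In that case $\mu(2,m,q)\in\{m/2+1,\,m/2+2\}$.
\end{thm}

To pass from $r=2$ to larger $r$ we use direct sums. For $q=2$ and $U_2=\F_2$, the next lemma is essentially the doubling construction of complete translation caps used in \cite{BGMP}.

\begin{lemma}\label{Lem:Sum}
Let $m\geq2$. Let $U_1\le\F_{q^m}^{s}$ be scattered of dimension $sm/2$, and let $U_2\le\F_{q^m}^{t}$ be maximally scattered. Then $U_1\oplus U_2$ is maximally scattered in $\F_{q^m}^{s+t}$.
\end{lemma}

\begin{proof}
A subspace $U$ is scattered if and only if $U\cap\lambda U=0$ for all $\lambda\in\F_{q^m}\setminus\F_q$. So $U_1\oplus U_2$ is scattered, and $U_1+\lambda U_1=\F_{q^m}^s$ for all such $\lambda$.

If $U$ is scattered and $v\notin U$, then $U+\langle v\rangle_{\F_q}$ fails to be scattered exactly when $v\in U+\lambda U$ for some $\lambda\notin\F_q$. Thus $U$ is maximal if and only if the spaces $U+\lambda U$ cover the ambient space. Given $(v_1,v_2)$, choose $\lambda\notin\F_q$ with $v_2\in U_2+\lambda U_2$. The same $\lambda$ works for $v_1$.
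\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:BL}]
The lower bound is Theorem \ref{Th:Lower}, and the case $r=2$ follows from the Main Theorem. Let $r\ge3$. Scattered subspaces of dimension $sm/2$ exist in $\F_{q^m}^s$ whenever $s\ge2$ and $sm$ is even \cite{BL,BGMP,CMPZ}.

If $(r-1)m$ is even, apply Lemma \ref{Lem:Sum} with $s=r-1$ and $U_2=\F_q\le\F_{q^m}$. This case needs no assumption on $q$ and does not use the Main Theorem.

If $(r-1)m$ is odd, then $r$ is even and $m$ is odd. Take $s=r-2$, and let $U_2\le\F_{q^m}^2$ be the subspace of dimension $(m+3)/2$ given by the Main Theorem. The sum has dimension
\[
\frac{(r-2)m}{2}+\frac{m+3}{2}=\left\lceil\frac{(r-1)m}{2}\right\rceil+1. \qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

Non-extendable MRD codes exist in every dimension. For large $m$ divisible by $k$ and large $q$, they make up almost all MRD codes of length $m/k+k$. Our results are asymptotic and do not produce explicit generator matrices. We end with some questions that the method leaves open.

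\begin{enumerate}[(i)]
\item Let $k\ge3$ and $k\nmid m$. Is the lower bound $\lfloor m/k\rfloor+k$ attained for large $m$ and $q$? For a general code of this length the variety $Z$ is empty, so our argument has no points to work with. For $k=2$, the isotropy condition of case (B) supplies them.
\item When $k\mid m$, is there a non-extendable code of length $m/k+k-1$? For $k=2$, this is the only case that Theorem \ref{Th:BL} leaves undecided for large $m$ and $q$.
\item Which lengths strictly between $\lfloor m/k\rfloor+k$ and $m$ occur?
\item How short can a non-extendable MRD code be when $q$ is fixed and $m$ grows? For $q=k=2$, this asks for the smallest translation arcs that are complete in the affine plane of order $2^m$.
\end{enumerate}

\end{document}
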